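\documentclass[leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Twisted Joins and Sasakian-Einstein Metrics on $S^2\times S^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

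\section{Introduction}

A compact Riemannian manifold $M$ of dimension $2n+3$ is {\it Sasakian} when its metric cone is K\"ahler. It is {\it Sasakian-Einstein} when the cone is also Ricci flat, and then its Einstein constant is $2n+2$. If all orbits of the Reeb field are closed, $M$ is a circle orbibundle over a K\"ahler orbifold, and the Einstein condition asks for a K\"ahler-Einstein metric of positive curvature on this orbifold. Once the Einstein constant is fixed, the volume is locally constant on the moduli space of Einstein metrics \cite[12.52]{Bes87}. We shall say that $M$ carries {\it infinitely many families} of Sasakian-Einstein metrics if it has a sequence of such metrics whose volumes tend to zero. These lie in infinitely many components of the moduli space.

Wang and Ziller \cite{WZ90} found infinitely many Einstein metrics on $S^2\times S^{2n+1}$, but in general theirs are not Sasakian-Einstein. For $n=1$ there are infinitely many Sasakian-Einstein metrics as well \cite{GMSW04}. For $n=2$, Boyer, Galicki and Ornea \cite[Theorem 2.8]{BGO07} applied the join of \cite{BG00} to $S^3$ and the Sasakian-Einstein $5$-spheres of \cite{BGK05}. They obtained 19 families on manifolds homeomorphic to $S^2\times S^5$, and left the smooth structures undetermined. Their argument needs a sphere of Fano index $1$ or $2$; a larger index produces a lens space bundle with torsion in $H^4$. Collins and Sz\'ekelyhidi \cite{CS19} and Liu, Sano and Tasin \cite{LST} have since constructed infinitely many families on $S^5$ and on all odd dimensional homotopy spheres of higher dimension which bound parallelizable manifolds. The index is unbounded in their series, so the join does not carry them over to $S^2\times S^{2n+1}$. For related results, on the topology of weighted joins and on manifolds homeomorphic to connected sums of $S^3\times S^4$, see \cite{BTF15} and \cite{JKPW26}.

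In this paper we twist the join, by letting the equation of the sphere vary over $S^2$ and degenerate at some points. Let $bP_{2n+4}$ be the group of homotopy $(2n+3)$-spheres which bound parallelizable manifolds. We prove that there are infinitely many families of Sasakian-Einstein metrics on each of the following manifolds:
\begin{enumerate}
\item the standard product $S^2\times S^{2n+1}$, for every $n\geq 2$ (Theorem \ref{standard});
\item every one of the 28 oriented smooth manifolds homeomorphic to $S^2\times S^5$ (Corollary \ref{seven});
\item $(S^2\times S^{2n+1})\#\Sigma$ for every $\Sigma\in bP_{2n+4}$ when $n\geq3$ is odd or $n=2,4,6$, and for at least $2^n$ elements $\Sigma$ when $n$ is any even number (Theorems \ref{odd} and \ref{even}).
\end{enumerate}
We expect that every $\Sigma\in bP_{2n+4}$ occurs for even $n\geq 8$ too, but we do not prove this.

Section 2 contains the construction, a criterion for the existence of a Sasakian-Einstein metric, and two series of examples. In Section 3 we show that the examples have the form $(S^2\times S^{2n+1})\#\Sigma$, and we express $\Sigma$ through twisted signatures and an Euler characteristic. These are evaluated in the last section.

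\section{The Twisted Join Construction}

Fix $n\geq 2$. We give the variables $s,t$ and $\bw=(w_1,\dots,w_n)$ two integer gradings, called {\it charge} and {\it degree}. Both $s$ and $t$ have charge $-1$, and $w_i$ has charge $v_i>0$. The degrees of $t$, $s$ and $w_i$ are $0$, $\rho_s\geq 0$ and $\rho_i>0$.

\begin{definition}\label{adm}
A polynomial $h(s,t,\bw)$, homogeneous of charge $d>0$ and degree $m$, is {\bf admissible} if
\begin{enumerate}
\item $6$ divides $d$, and $v_1+\dots+v_n=2+d/6$;
\item $\gcd(m,6)=1$;
\item the number $I=\rho_s+\rho_1+\dots+\rho_n-m/6$ is positive;
\item $h$ and its differential have no common zero with $(s,t)\neq0$ and $\bw\neq 0$.
\end{enumerate}
\end{definition}

Since $d>0$, the polynomial $h$ vanishes on $\bw=0$. Add variables $x,y$ of charges $d/2,d/3$ and degrees $m/2,m/3$, and put
$$F=x^2+y^3+h.$$
The quotient of $\{(s,t)\neq 0\}$ by the $\C^*$ action defined by the charge is the vector bundle
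$$V=\cO(-d/2)\oplus\cO(-d/3)\oplus\cO(-v_1)\oplus\dots\oplus\cO(-v_n)\longrightarrow\PP^1,$$
and $F$ is a section of the pullback of $\cO(-d)$ to $V$. Let $Y^*$ be the zero set of $F$ with the zero section of $V$ removed. It is smooth by (4). It is the complement of the vertex in the normal affine cone $Y=\operatorname{Spec}\cR$, where $\cR$ is the part of charge zero of $\C[s,t,x,y,\bw]/(F)$. Six times the degree defines a second $\C^*$ action, the {\it Reeb action}, which contracts $Y$ to its vertex. The {\it twisted join} is the link
$$M(h)=Y^*/\R_+,\qquad \dim M(h)=2n+3.$$

The residue of $ds\,dt\,dx\,dy\,dw_1\cdots dw_n/F$ has charge zero by (1), and has degree $I$. So it induces a nowhere vanishing holomorphic volume form of degree $I$ on $Y^*$. By (3) the quotient of $Y^*$ by the Reeb action is a Fano orbifold, and $M(h)$ is a quasi-regular Sasakian manifold. We write the quotient as a log Fano pair $(Z,\Delta)$, where $Z=\operatorname{Proj}\cR$ and $\Delta$ is the branch divisor.

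When $h$ does not involve $s$ and $t$ and $\rho_s=0$, we recover the join of $S^3$ with the link of $F$. For instance, $h=w_1^7+w_2^{35}$ with $(v_1,v_2)=(60,12)$ is one of the examples in \cite{BGO07}.

\begin{proposition}\label{homology}
The manifold $M(h)$ is simply connected and has the integral homology of $S^2\times S^{2n+1}$. Its projection to $\PP^1$ is an isomorphism on $H_2$.
\end{proposition}

\begin{proof}
By (2), the sixth roots of unity in the Reeb action fix $s,t,\bw$ and act on $(x,y)$ as the group $\Z_2\times\Z_3$ generated by $x\mapsto -x$ and $y\mapsto e^{2\pi i/3}y$. This group therefore acts trivially on $H^*(Y^*)$, and
$$H^*(Y^*;\Z[\tfrac12])=H^*(Y^*/\Z_2;\Z[\tfrac12]),\qquad H^*(Y^*;\Z[\tfrac13])=H^*(Y^*/\Z_3;\Z[\tfrac13]).$$
Solving $F=0$ for $x^2$, or for $y^3$, identifies each quotient with the complement of the zero section in a vector bundle of rank $n+1$ over $\PP^1$. This proves the statements about homology.

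Let $V'$ be the complement of the zero section in $\bigoplus\cO(-v_i)$. It is simply connected because $n\geq2$. The open set $Y'=\{\bw\neq0\}\subset Y^*$ has a complement of codimension $n$, so $\pi_1(Y')=\pi_1(Y^*)$. All fibres of $Y'\to V'$ are reduced irreducible curves, so $\pi_1(Y')$ is generated by the fundamental group of a general fibre \cite[Lemma 1.5]{Nor83}. Over a small disc transverse to $\{h=0\}$, the space $Y'$ is the contractible set $\{|x^2+y^3|<\eps\}$. Hence $\pi_1(Y')$ is trivial.
\end{proof}

We turn to the Einstein condition. For a prime divisor $E$ over $Z$, let $A(E)$ be its log discrepancy with respect to $(Z,\Delta)$, and let $S(E)$ be its expected order of vanishing on $-(K_Z+\Delta)$. We use three known results.
\begin{itemize}
\item A log Fano pair is K-semistable exactly when $S\leq A$ for all $E$, and it is K-stable if $S\leq cA$ for a constant $c<1$ \cite{Fuj19,Li17,BJ20}.
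\item A toric log Fano pair is K-semistable if the barycentre of its anticanonical polytope is the origin; see \cite{BB13} and \cite[\S7]{BL22}.
\item If $(Z,\Delta)$ is K-polystable, then the link of $Y$ has a Sasakian-Einstein metric whose Reeb field generates the given action; see \cite{CS19} and \cite[\S2.3]{LST}.
\end{itemize}
Put $v_0=d$ and $\rho_0=m$, and consider the $(n+1)$-dimensional polytope
$$\Pi=\Bigl\{(a_s,a_t,a_0,\dots,a_n)\in\R_{\geq0}^{n+3}\ :\ a_s+a_t=\sum_{i=0}^nv_ia_i,\quad \rho_sa_s+\sum_{i=0}^n\rho_ia_i=I\Bigr\}.$$
Let $b=(b_s,b_t,b_0,\dots,b_n)$ be its barycentre.

\begin{proposition}\label{criterion}
Let $\beta=\max(b_s,b_t,3b_0,b_1,\dots,b_n)$. If $\beta+b_0<5/6$, then $M(h)$ admits a Sasakian-Einstein metric.
\end{proposition}

\begin{proof}
By (2), a monomial has integral degree exactly when its exponents of $x$ and $y$ are divisible by $2$ and $3$. Let $w_0$ be one of $x^2,y^3$ and let $w_0'$ be the other. Using $F=0$ to eliminate $w_0'$, we see that $Z$ is the Proj of the charge zero part of $\C[s,t,w_0,\dots,w_n]$. Thus each choice of $w_0$ makes $Z$ a toric variety, and $\Pi$ is the polytope of $-(K_Z+\Delta)$. Let $\partial Z$ be the reduced toric boundary, and let $A_\partial$ be the log discrepancy with respect to $(Z,\partial Z)$.

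A homogeneous polynomial $\varphi$ defines a $\Q$-divisor $\dv\varphi$ on $Z$, and we write $\ord\varphi$ for its order along $E$. As $z$ runs through $s,t,w_0,\dots,w_n$, the divisors $\dv z$ are the components of $\partial Z$, each divided by a positive integer. So the toric pair
$$\Bigl(Z,\ \partial Z-\beta^{-1}\sum_z b_z\dv z\Bigr)$$
has coefficients in $[0,1)$. Its anticanonical polytope is $\beta^{-1}(\Pi-b)$, so it is a K-semistable log Fano pair. This gives
\begin{equation}\label{toric}
S(E)\leq\beta A_\partial(E)+\sum_z b_z\ord z .
\end{equation}
On $\{F=0\}$ the logarithmic volume form in the variables $s,t,w_0,\dots,w_n$ is a constant multiple of the residue form times $w_0'/(stxyw_1\cdots w_n)$. Hence
\begin{equation}\label{crepant}
A_\partial(E)=A(E)+\ord w_0'-\ord(stxyw_1\cdots w_n).
\end{equation}

Given $E$, put $\gamma=\min(\ord x^2,\ord y^3)$, and choose the toric structure for which $\ord w_0'=\gamma$. Substitute \eqref{crepant} in \eqref{toric}. The terms in $s,t,w_1,\dots,w_n$ are nonpositive and can be dropped. If $w_0'=x^2$, we are left with
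$$S(E)\leq \beta A(E)+\tfrac12\beta\gamma-(\beta-3b_0)\ord y\leq\beta A(E)+(\tfrac16\beta+b_0)\gamma .$$
If $w_0'=y^3$, we get the same bound:
$$S(E)\leq \beta A(E)+\tfrac23\beta\gamma-(\beta-2b_0)\ord x\leq\beta A(E)+(\tfrac16\beta+b_0)\gamma .$$
Suppose that $\gamma>0$. Then the centre of $E$ lies in $\{x=y=0\}$. By (4), $x$ and $y$ are part of a coordinate system in the orbifold charts there, so $(Z,\Delta+\dv x+\dv y)$ is log canonical near the centre. Therefore $A(E)\geq\ord x+\ord y\geq 5\gamma/6$. In every case we obtain $S(E)\leq\frac65(\beta+b_0)A(E)$, and so $(Z,\Delta)$ is K-stable.
\end{proof}

The barycentre is easy to estimate. For $0\leq i\leq n$, the maximum of $\rho_ia_i$ on $\Pi$ is $I$. The mean of a nonnegative affine function on a convex body of dimension $n+1$ is at least $1/(n+2)$ times its maximum. So $I/(n+2)\leq\rho_ib_i\leq I$. Since $\sum\rho_ib_i\leq I$, it follows that
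\begin{equation}\label{bary}
\sum_{i\in\Lambda}\rho_ib_i\leq\frac{|\Lambda|+1}{n+2}\,I\qquad\text{for every }\Lambda\subset\{0,\dots,n\}.
\end{equation}

Our examples share a common ingredient, which serves to raise the dimension.

\begin{definition}
A {\bf tail} is a weighted homogeneous polynomial $p(w_1,\dots,w_r)$, with an isolated critical point at the origin, whose positive integer weights $\omega_i$ and degree $D$ satisfy $D=6\sum\omega_i+1$. We always write $B=6D$.
\end{definition}

We shall use three kinds of tails.
\begin{itemize}
\item[(a)] $w_1^{D}+\dots+w_r^{D}$, with $D=6r+1$.
\item[(b)] $w_1^7+w_2^{49}+\dots+w_r^{7^r}$, with $D=7^r$.
\item[(c)] For even $r$, a tail whose Milnor number $\mu(p)$ is odd. Start from $r=0$, $D=1$, and repeatedly add $z_1^{18D+1}+z_1z_2^{9D}$ in two new variables of weights $D$ and $2D$. Each step multiplies the old weights and the degree by $18D+1$, and the Milnor number by the odd number $9D(18D-1)$.
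\end{itemize}

\begin{example}\label{first} {\bf [The first series]}
Let $p$ be a tail with $r=n-1$, and write $w=w_n$. For $\eps\in\{0,1\}$ and $k\geq1$, put $q=B-\eps$ and
$$h=p+h_0,\qquad h_0=t^\eps w^{B-1}\bigl(s^B+t^{B(qk+1)}w^{Bk}\bigr).$$
Give $w$ the charge $q$ and $w_i$ the charge $6\omega_i(q-2)$ for $i\leq r$. Then $d=B(q-2)$ and (1) holds. With $\ell=B(k+1)-1$, give $s$, $w$ and $w_i$ the degrees $kD$, $D$ and $\ell\omega_i$. Then $m=\ell D$ and $I=1/6$. Away from $w=0$ the set $\{h_0=0\}$ consists of $B+\eps$ disjoint smooth reduced components, so (4) holds and $h$ is admissible.
\end{example}

\begin{example}\label{second} {\bf [The second series]}
Let $n\geq4$, let $p$ be a tail with $r=n-3$, and call the last three variables $u,z,w$. Fix $\nu\geq1$ and put $d=B\nu$. For $k\geq\nu$ put $\ell=Bk+1$. Choose a form $\psi$ of degree $\ell-d$ in $(s,t)$ and degree $\ell$ in $(z,w)$, defining a smooth curve in $\PP^1\times\PP^1$ transverse to $sz+tw=0$. Let
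$$h=p+h_0,\qquad h_0=u^B(sz+tw)+\psi .$$
Give $u,z,w,w_i$ the charges $\nu,1,1,6\omega_i\nu$ and the degrees $kD,D,D,\ell\omega_i$, and let $\rho_s=0$. Then (1) holds, $m=\ell D$ and $I=2D-1/6$.

To check (4) we need only look at $h_0$. At a point with $z=w=0$ and $u\neq0$, the derivatives in $z$ and $w$ are $u^Bs$ and $u^Bt$. At a singular point of $\{h_0=0\}$ with $(z,w)\neq0$, we would have either $u=\psi=0$ or $sz+tw=\psi=0$. The first is excluded by the smoothness of the curve and the second by transversality. So $h$ is admissible.
\end{example}

\begin{theorem}\label{existence}
In either series, fix all the data other than $k$ and $\psi$. For all large $k$ the manifold $M(h)$ admits a Sasakian-Einstein metric, and the volumes of these metrics tend to zero as $k\to\infty$.
\end{theorem}

\begin{proof}
The charges and $I$ do not depend on $k$, and $b_i\leq I/\rho_i$ tends to zero whenever $\rho_i\to\infty$. This covers $b_0$ and every $b_i$ except $b_w$ in the first series and $b_z,b_w$ in the second.

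In the first series \eqref{bary} gives $b_w\leq 2/((n+2)B)$, so $b_s+b_t=qb_w+o(1)\leq\frac12+o(1)$. In the second series, symmetry and \eqref{bary} give $b_z=b_w\leq 3I/(2(n+2)D)<\frac12$ and $b_s=b_t=b_z+o(1)$. In both cases $\beta+b_0\leq\frac12+o(1)$, and Proposition \ref{criterion} applies.

Up to a factor depending only on $n$, the volume is $I^{n+2}\lim_{j\to\infty} j^{-n-2}\dim\cR_{\leq j}$, where $\cR_{\leq j}$ is the part of degree at most $j$ \cite{MSY08}. The ring $\cR$ is spanned by monomials whose exponent of $x$ is at most $1$. As $j\to\infty$, there are $O(j^{n+1}/m)$ such monomials in $x,y,\bw$ of degree at most $j$. Each is completed to a monomial of charge zero by $O(j)$ monomials in $s,t$. The implied constants do not depend on $k$, so the volume is $O(1/m)$.
\end{proof}

\section{Parallelizable Coboundaries}

Throughout this section $h=p+h_0$ belongs to one of the two series, and $M=M(h)$. Put $g=x^2+y^3+p$. This polynomial has degree $B$ for the weights $(3D,2D,6\omega_i)$. Its link is a homology sphere, by the first argument in the proof of Proposition \ref{homology}. So the monodromy of its Milnor fibre $\Phi=\{g=1\}$ has no eigenvalue $1$ in the middle dimension $r+1$.

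Let $N\to\PP^1$ be the vector bundle whose fibre coordinates are the $w_i$ with $i>r$, and let $N_1$ be its closed unit disc bundle. Then $h_0$ is a section of $\cO(-d)$ over $N$, transverse to zero away from the zero section. Choose a $C^\infty$ section $h_0'$ which is transverse to zero everywhere and equals $h_0$ outside a compact subset of the interior of $N_1$. Put
$$H=\{h_0'=0\}\subset N,\qquad U=N\setminus H.$$

The section $g+h_0'$ on $V$ is transverse to zero. Let $W$ be the part of its zero set which lies over $N_1$ and has $(x,y,w_1,\dots,w_r)$ in a large weighted ball, with the corners rounded. The level sets $\{g=c\}$ with $c$ bounded are transverse to all large weighted spheres. So the linear homotopy from $g+h_0'$ to $F$ stays transverse to zero on the boundary of our region. This boundary is transverse to the Reeb action of $\R_+$, and hence $\partial W\cong M$. For the same reasons the interior of $W$ is diffeomorphic to the whole zero set of $g+h_0'$, and we identify the two.

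The stable tangent bundle $TV-\cO(-d)$ of $W$ is pulled back from $\PP^1$, and its first Chern class vanishes by Definition \ref{adm}(1). A trivialization over $\PP^1$ thus gives a stable framing of $W$.

\begin{proposition}\label{surgery}
The manifold $M$ is diffeomorphic to $(S^2\times S^{2n+1})\#\Sigma$ with $\Sigma\in bP_{2n+4}$. For even $n$, $\Sigma$ is $\frac18\sign W$ times the Milnor generator. For odd $n$, $\Sigma$ is the standard sphere or the Kervaire sphere according as the Kervaire invariant of $W$ is $0$ or $1$.
\end{proposition}

\begin{proof}
Framed surgery in the interior makes the map $W\to\PP^1$ $(n+2)$-connected, without changing the signature or the Kervaire invariant \cite{KM63,Bro72}. By Proposition \ref{homology} and duality, the only reduced homology of $W$ is then $H_2(W)=\Z$ and $H_{n+2}(W)$. Since $H_{n+1}(M)=H_{n+2}(M)=0$, the group $H_{n+2}(W)$ is free with a unimodular intersection form. It is spherical by the relative Hurewicz theorem.

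By the Whitney trick, a basis of $H_{n+2}(W)$ is carried by a parallelizable handlebody $W_0\subset W$ with handles of index $n+2$, whose boundary is a homotopy sphere $\Sigma$. So $W$ is a boundary connected sum of $W_0$ and a manifold $W_1\simeq S^2$ with simply connected boundary. By \cite{Sma62}, $W_1$ is a disc bundle over $S^2$, and the bundle is trivial because $W_1$ is spin. The class of $\Sigma=\partial W_0$ is given by \cite{KM63}.
\end{proof}

For an oriented manifold $X$ of dimension $4j$ with a unitary local system $\cL$, we write $\sign(X;\cL)$ for the signature of the cup product form on $H_c^{2j}(X;\cL)$. Two standard facts will be useful. First, removing a closed subset on which $H_c^*(\,\cdot\,;\cL)$ vanishes does not change the signature. Second, if $\cL$ has rank one, this vanishing holds on any set with a circle action along whose orbits $\cL$ has nontrivial holonomy.

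Since $B$ divides $d$, we can form the $\Z_B$-cover
$$\tilde U=\{\eta\in\cO(-d/B):\eta^B=-h_0'\}\longrightarrow U.$$
Let $\cL_a$ be the associated rank one local system with monodromy $e^{2\pi ia/B}$ about $H$. For even $n$, put $\sigma_a=\sign(U;\cL_a)$, and let $c_a$ be the signature of the $e^{2\pi ia/B}$-eigenspace of the monodromy on $H_c^{r+1}(\Phi;\C)$. Both numbers are unchanged by $a\mapsto B-a$. The first part of the next result is a version of the product formula for knots of Kauffman and Neumann \cite{KN77}.

\begin{proposition}\label{product}
If $n$ is even, then $\sign W=\sum_{a=1}^{B-1}c_a\sigma_a$. If $n$ is odd, the Kervaire invariant of $W$ is $\mu(p)\chi(H)$ modulo $2$.
\end{proposition}

\begin{proof}
Consider the projection from the interior of $W$ to $N$. The part $W'$ over $U$ is $(\tilde U\times\Phi)/\Z_B$. The part $W''$ over $H$ is a bundle whose fibre is the cone $\{g=0\}$. The groups $\Z_2$ and $\Z_3$ act on $W$ through $x$ and $y$, and the interior of either quotient is a vector bundle over $N$.

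Let $n$ be even. Then $H_c^{n+2}(W/\Z_2;\R)=0$, so $\Z_2$ acts by $-1$ on $H_c^{n+2}(W;\R)$. It acts trivially on $H_c^*(W'';\R)$, because the fibre of $W''$ is a cone over a homology sphere. So $H_c^{n+2}(W';\R)\to H_c^{n+2}(W;\R)$ is onto, and $\sign W=\sign W'$. Now apply the K\"unneth formula to $\tilde U\times\Phi$ and take invariants. The classes involving the top cohomology of $\Phi$ lie in the radical, and the others give $\sum c_a\sigma_a$.

Let $n$ be odd, and let $T$ generate $\Z_3$. Put $K^i=H^i(W;\Z_2)/H^i(\PP^1;\Z_2)$. Since $W/\Z_3\simeq\PP^1$, we have $T^2+T+1=0$ on $K^i$, so $K^i$ has even dimension. As $T$ acts trivially on $H^*(M)$, duality gives $\dim K^i=\dim K^{2n+4-i}$.

The Kervaire invariant is the Arf invariant of Browder's quadratic form $Q$ on $K^{n+2}=H^{n+2}(W,M;\Z_2)$ \cite[Chapter III]{Bro72}. The map $T$ acts on $TV-\cO(-d)$ by a scalar on one summand, so it preserves the framing up to homotopy, and hence it preserves $Q$. From $Q(\xi)=Q(T\xi)=Q(\xi+T\xi)$ we get $Q(\xi)=\xi\cdot T\xi$. If $Q(\xi)=1$, then $\xi$ and $T\xi$ span an invariant nondegenerate plane of Arf invariant $1$. Splitting off such planes, we find that the Arf invariant is
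$$\tfrac12\dim K^{n+2}\equiv\tfrac12(\chi(W)-2)\pmod 2 .$$
Finally, the decomposition into $W'$ and $W''$ gives
$$\chi(W)-2=(\chi(\Phi)-1)(2-\chi(H))=\pm2\mu(p)(2-\chi(H)).\qedhere$$
\end{proof}

To compute $\sigma_a$ we use the following form of the signature formula for ramified coverings \cite{Hir69}. Submanifolds of codimension two are identified with their dual classes.

\begin{proposition}\label{twisted}
Let $P$ be a closed oriented manifold of dimension divisible by $4$, and let $H_i$ be finitely many closed oriented submanifolds of codimension two with normal crossings. Let $\cL$ be a rank one local system of order dividing $B$ on their complement, with monodromy $e^{2\pi\sqrt{-1}\,\theta_i}$ about $H_i$, where $0<\theta_i<1$. Then
$$\sign\Bigl(P\setminus\bigcup H_i;\cL\Bigr)=\int_PL(P)\prod_i\frac{e^{(1-2\theta_i)H_i}}{\cosh H_i}.$$
\end{proposition}

\begin{proof}
Give $P$ the orbifold structure with isotropy $\Z_B$ along each $H_i$. Then $\cL$ extends to a flat orbifold line bundle whose cohomology is the compactly supported cohomology of the complement. Kawasaki's index theorem \cite{Kaw81} expresses its signature as the integral of $L(P)$ times one factor for each $i$, namely
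$$\frac{\tanh H_i}{B}\sum_{\zeta^B=1}\zeta^{-B\theta_i}\,\frac{\zeta e^{2H_i/B}+1}{\zeta e^{2H_i/B}-1}=\frac{e^{(2\theta_i-1)H_i}}{\cosh H_i}.$$
The integral involves only terms of even degree in the $H_i$, so we may change all their signs.
\end{proof}

\section{Smooth Structures on $S^2\times S^{2n+1}$}

The oriented manifolds $(S^2\times S^{2n+1})\#\Sigma$ are distinct for distinct $\Sigma$ \cite{Sch71}. By Theorem \ref{existence}, such a manifold carries infinitely many families of Sasakian-Einstein metrics as soon as it occurs in one of our series for infinitely many $k$.

We begin with the first series. Here $N$ is the total space of $\cO(-q)$, and $H$ is an oriented surface with $B+\eps$ ends, so $\chi(H)\equiv\eps$ modulo $2$. For odd $n$, take a tail of type (c). By Proposition \ref{product} the Kervaire invariant of $W$ equals $\eps$ for every $k$. The group $bP_{2n+4}$ is generated by the Kervaire sphere and has order at most two, so we have proved

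\begin{theorem}\label{odd}
Let $n\geq3$ be odd. For every $\Sigma\in bP_{2n+4}$, the manifold $(S^2\times S^{2n+1})\#\Sigma$ carries infinitely many families of Sasakian-Einstein metrics.
\end{theorem}

From now on $n$ is even. The group $bP_{2n+4}$ is then cyclic. Its order is $2^n$ or $2^{n+1}$, times $2^{n+1}-1$, times the numerator of the Bernoulli quotient $\mathsf B_{n+2}/(2n+4)$; see \cite{KM63} and \cite[\S2.2]{LST}.

\begin{proposition}\label{sigmafirst}
In the first series, $\sigma_a=B+\eps+2a(B-a)(q-4-k)$ for $0<a<B$.
\end{proposition}

\begin{proof}
The divisor of $h_0$ consists of the zero section with multiplicity $B-1$, the fibre $t=0$ if $\eps=1$, and $B$ curves. In the chart $t=1$ these curves are $s=\lambda w^k$ with $\lambda^B=-1$. Blow up $k$ times to separate them, and call the result $\tilde N_1\to N_1$. We obtain a chain $E_0,\dots,E_k$, in which $E_0$ is the proper transform of the zero section. The self-intersections are $-q-1,-2,\dots,-2,-1$, and $h_0$ vanishes to order $B(j+1)-1$ on $E_j$.

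Glue $\tilde N_1$ to $N_1$, taken with the opposite orientation, to form a closed $4$-manifold $P$ of signature $-k$. The sections $h_0$ on the first half and $h_0'$ on the second fit together. They vanish on the $E_j$ and on a closed surface $\hat H$. Their $B$-th roots define a local system with $\theta=a/B$ about $\hat H$ and $1-\theta$ about each $E_j$. The circle action $(s,w)\mapsto(\lambda^ks,\lambda w)$ multiplies $h_0$ by $\lambda^\ell$, and $\ell\equiv-1$ modulo $B$. So the first half has no twisted cohomology, and the twisted signature of $P\setminus(\hat H\cup\bigcup E_j)$ is $-\sigma_a$.

Let $f$ be the pullback of the class of a point of $\PP^1$, and put
$$K=\sum_{j=0}^kE_j,\qquad G=-(q-2)f-\sum_{j=0}^k(j+1)E_j.$$
Our section has Euler class $-B(q-2)f$, so $\hat H=BG+K$. We have $f^2=0$, $fE_0=1$ and $fE_j=0$ for $j>0$. Hence
$$G^2=q-4-k,\qquad GK=2,\qquad K^2=-q,\qquad \sum E_j^2=-q-2k.$$
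Proposition \ref{twisted} now gives
\begin{align*}
-\sigma_a&=-k+\tfrac12(1-2\theta)^2B^2G^2-\tfrac12\hat H^2-\tfrac12\sum E_j^2\\
&=-2a(B-a)G^2-2B+q.\qedhere
\end{align*}
\end{proof}

We now take the tail of type (a), so that $D=6n-5$, and compute $\sum c_a$ and $\sum c_a\,a(B-a)$. By \cite{Bri66,Ste77}, the intersection form of $\Phi$ has an orthogonal basis of eigenvectors indexed by the sums
$$\alpha=\frac12+\frac j3+\frac{i_1+\dots+i_{n-1}}D,\qquad j\in\{1,2\},\quad 0<i_l<D.$$
The eigenvalue is $e^{2\pi i\alpha}$, and the sign of the vector is $(-1)^{\lfloor\alpha\rfloor}$. The symmetry $\alpha\mapsto n+1-\alpha$ preserves this sign and exchanges $j=1$ with $j=2$.

For $j=2$, the fractional part of $\alpha$ is $a/B$, where $a=6J+3D-2$ for an integer $J$ with $|J|\leq R=3(n-1)$. The starting value $\alpha=7/6$ corresponds to $J_0=-2(n-1)$ and has sign $-1$. Summation over one index $i_l$ acts on functions of $J\in[-R,R]$ as the operator
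$$(C\varphi)(J)=\sum_{J'>J}\varphi(J')-\sum_{J'<J}\varphi(J').$$
So if $\varphi(a)=\varphi(B-a)$, and we regard $\varphi$ as a function of $J$, then
$$\sum c_a\varphi(a)=-2(C^{n-1}\varphi)(J_0).$$
Direct summation gives
$$C1=-2J,\qquad CJ=R(R+1)-J^2,\qquad C^2J=-2R(R+1)J+\tfrac13(2J^3+J).$$
In particular $a(B-a)=9D^2-(6J-2)^2=5-12\,C1-18\,C^21$. Put
$$\tau_j=(C^j1)(J_0),\qquad \lambda_n=\tfrac14\bigl(5\tau_{n-1}-12\tau_n-18\tau_{n+1}\bigr).$$
Then Propositions \ref{product} and \ref{sigmafirst} yield
\begin{equation}\label{signature}
\tfrac18\sign W=-(B+\eps)\frac{\tau_{n-1}}4-2(q-4-k)\lambda_n .
\end{equation}

The formulas above show that $\tau_j$ is even for $j\geq1$ and that $C^2J\equiv J$ modulo $4$. So $\tau_j\equiv-2J_0\equiv4$ modulo $8$ for odd $j$. It follows that $\tau_{n-1}/4$ and $\lambda_n$ are both odd integers. The first few values are these:
$$\begin{array}{|c|r|r|r|r|c|}\hline
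n&\tau_{n-1}&\tau_n&\tau_{n+1}&\lambda_n&|bP_{2n+4}|\\ \hline\hline
2&4&-16&-84&431&4\cdot7\\ \hline
4&-1868&14892&273084&-1275889&32\cdot31\\ \hline
6&3221604&-39637256&-1252859380&5760805983&64\cdot127\\ \hline
\end{array}$$
We have $\lambda_2\equiv4 \pmod 7$, $\lambda_4\equiv9\pmod{31}$ and $\lambda_6\equiv4\pmod{127}$.

As $k$ varies, \eqref{signature} runs periodically through a coset of the subgroup of $bP_{2n+4}$ generated by $2\lambda_n$. The cosets for $\eps=0$ and $\eps=1$ have different parities, so they are disjoint. This proves

\begin{theorem}\label{even}
Let $n\geq2$ be even. The manifold $(S^2\times S^{2n+1})\#\Sigma$ carries infinitely many families of Sasakian-Einstein metrics for at least
$$\frac{|bP_{2n+4}|}{\gcd(\lambda_n,|bP_{2n+4}|)}\ \geq\ 2^n$$
elements $\Sigma\in bP_{2n+4}$. For $n=2,4,6$ it does so for every $\Sigma\in bP_{2n+4}$.
\end{theorem}

In degrees at most $7$, the only nonzero homotopy groups of $TOP/O$ are $\pi_3=\Z_2$ and $\pi_7=bP_8=\Z_{28}$. Since $H^3(S^2\times S^5;\Z_2)=0$, every smoothing of $S^2\times S^5$ is a connected sum of the standard one with a homotopy sphere \cite{KS77}. Hence

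\begin{corollary}\label{seven}
Each of the 28 oriented smooth manifolds homeomorphic to $S^2\times S^5$ carries infinitely many families of Sasakian-Einstein metrics.
\end{corollary}

It remains to find the standard product for every even $n$, and this is the purpose of the second series. We show that the signature is a polynomial in $k$, and evaluate it at $k=0$, a value which does not belong to the series. The idea of evaluating such a polynomial outside the Einstein range is taken from \cite{LST}.

\begin{proposition}\label{sigmasecond}
In the second series, with $B$, $\nu$ and $0<a<B$ fixed, $\sigma_a$ is a polynomial in $k$ with rational coefficients. Its constant term is $B(2-d)$.
\end{proposition}

\begin{proof}
Let $P_0$ be the projective completion of the bundle $\cO(-1)^{\oplus2}$ with fibre coordinates $z,w$. Let $E$ be its divisor at infinity and $f$ the class of a fibre over $\PP^1$. Then
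$$f^2=0,\qquad E^2f=1,\qquad E^3=2,\qquad p_1(P_0)=3E^2-4Ef .$$
Let $P\to P_0$ be the projective completion of the line bundle of class $\kappa=kE-\nu f$, with homogeneous fibre coordinates $u_0,u$. Put $E'=\{u_0=0\}$ and $G=\{u=0\}$. Then $G^2=\kappa G$ and $N=P\setminus(E\cup E')$.

The section $h_0$ has poles of order $\ell$ along $E$ and of order $B$ along $E'$. The closure of its zero set is
$$u^B(sz+tw)+u_0^B\psi=0,$$
which has class $E+BG$. The calculation in Example \ref{second} shows that this hypersurface is smooth and transverse to $E$ at the points of $E\setminus E'$. At the points of $E'$ the same holds because $(s,t)\neq0$. So the closure $\bar H$ of $H$ is a smooth submanifold of class $E+BG$, transverse to $E$.

The local system $\cL_a$ has $\theta=a/B$ about $\bar H$. It has $1-\theta$ about $E$, since $\ell\equiv1$ modulo $B$, and it extends across $E'$. On $E'\setminus(\bar H\cup E)$ it is defined by the $B$-th root of $sz+tw$, so it has nontrivial holonomy along the circle action which scales $(z,w)$. This set can therefore be added to $U$ without changing the signature. With $c=1-2\theta$, Proposition \ref{twisted} gives
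$$\sigma_a=\int_PL(P)\,\frac{e^{cBG}}{\cosh(E+BG)\cosh E}.$$
The tangent bundle along the fibres of $P\to P_0$ has first Chern class $2G-\kappa$, and $G^2=\kappa G$. So this integral is a polynomial in $k$.

At $k=0$ we have $G^2=-\nu fG$, $G^3=0$ and $(2G-\kappa)^2=0$. Hence $L(P)=1+p_1/3$, where $p_1=p_1(P_0)$. The top degree part of the integrand is
$$BG\Bigl(\frac43E^3-\frac13Ep_1\Bigr)+B^2G^2\Bigl(\frac{c^2}2\Bigl(\frac{p_1}3-E^2\Bigr)+\frac32E^2-\frac{p_1}6\Bigr).$$
On $P_0$ we have $Ep_1=2$ and $fp_1=3$. So the integral is $2B-B^2\nu=B(2-d)$.
\end{proof}

\begin{theorem}\label{standard}
For every $n\geq2$, the standard product $S^2\times S^{2n+1}$ carries infinitely many families of Sasakian-Einstein metrics.
\end{theorem}

\begin{proof}
By Theorems \ref{odd} and \ref{even} we may assume that $n\geq8$ is even. Take the second series with the tail of type (b), so that $B=6\cdot7^{n-3}$ and
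$$B(2-d)=12\cdot7^{n-3}\bigl(1-3\cdot7^{n-3}\nu\bigr).$$
By the von Staudt theorem and Kummer's congruences, neither $3$ nor $7$ divides the numerator of $\mathsf B_{n+2}/(2n+4)$. Moreover $2^{n+1}-1$ is prime to $3$ and is smaller than $7^{n-3}$. So $|bP_{2n+4}|=7^j\Theta$, with $j\leq n-3$ and $\Theta$ prime to $21$. Choose $\nu\geq1$ with $3\cdot7^{n-3}\nu\equiv1$ modulo $\Theta$. Then $|bP_{2n+4}|$ divides $B(2-d)$.

By Propositions \ref{product} and \ref{sigmasecond}, $\sign W$ is a polynomial in $k$ with rational coefficients, and its constant term is $B(2-d)\sign\Phi$. The intersection form of $\Phi$ is even and unimodular, so $8$ divides $\sign\Phi$. Hence $8|bP_{2n+4}|$ divides $\sign W$ for all sufficiently divisible $k$. For these $k$, Proposition \ref{surgery} gives $M(h)\cong S^2\times S^{2n+1}$, and Theorem \ref{existence} completes the proof.
\end{proof}

\begin{remark}
For even $n\geq8$, Theorem \ref{even} gives all of $bP_{2n+4}$ whenever $\lambda_n$ is prime to $2^{n+1}-1$ and to the numerator of $\mathsf B_{n+2}/(2n+4)$. This is a finite computation for each $n$, and Proposition \ref{sigmafirst} applies equally to any other tail. We do not know how to choose a suitable tail for all $n$ at once. Thus, for even $n\geq 8$, the question whether every $(S^2\times S^{2n+1})\#\Sigma$ with $\Sigma\in bP_{2n+4}$ carries infinitely many families of Sasakian-Einstein metrics is left open.
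\end{remark}

\end{document}
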